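# Optimal passive damper networks for bi-directional vibration mitigation of wind turbine blades under a stroke limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahangiri and Sun connected a mass to a wind turbine blade through a spring, a dashpot and an inerter in each of two directions, and tuned the device by numerical search. The present paper determines the best response achievable with *any* passive linear connection of that mass. The blade is damped and rotating, the loading is white noise, and the root mean square (RMS) stroke is limited. The least response variance is shown to be the supremum of an explicit function of four parameters. Coupling the two directions gives no benefit, and every tuning of the earlier linear model can be strictly improved in response and stroke together. Without rotation and stroke limit, the optimum is obtained in elementary closed form for every mass ratio and blade damping. When the blade damping also vanishes, an explicit six-element network is within 0.9% of this optimum. For mass ratios up to 6%, it halves the narrow-band fatigue damage estimate of the best tuning of the earlier layout. All results are analytical.

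**Keywords:** wind turbine blades, inerter, passive network, stroke limit, H₂ optimization, fatigue damage mitigation

## 1. Introduction

Wind turbine blades vibrate edgewise and flapwise, and they leave little room for a damper. Zhang and Fitzgerald [3] derived closed-form tunings of an edgewise tuned mass damper inerter (TMDI) and found that the inerter shortens the stroke. Jahangiri and Sun [1] proposed a two-dimensional nonlinear TMDI (2d-NTMDI) and reported a simulated fatigue damage reduction of 35%. The journal version [2] tunes it by particle swarm optimization. Recently, Tariq et al. [4] implemented multi-directional TMDIs in OpenFAST.

Several absorber layouts have been optimized for random loading. Warburton [5] gave the classical tuning, and Igusa and Xu [6] studied distributed multiple dampers. Garrido et al. [7] added a tuned rotational inertia. Hu and Chen [8] found that a single added inerter is of almost no use, whereas an inerter with an extra spring improves the H₂ index by more than 10%. These studies fix the layout in advance, so they do not show how much more can be gained.

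The closest work on unrestricted layouts is that of Scruggs [9]. He showed that passivity-constrained H₂ control of a stable passive plant is convex, and he bracketed its optimum by finite programs of growing size. He also noted that closed-form solutions are known only in special cases, and that it is unclear when the optimal controller is rational. The edgewise plant lies outside his assumptions because of centrifugal softening.

In this paper, the blade problem is solved over all passive linear networks. The reflection coefficient and its integral constraints are taken from Fano's matching theory [10]. Representing a pointwise multiplier by an outer function is familiar from bounded extremal problems in Hardy spaces. The contributions are the exact four-parameter formula (Theorem 1), the strict suboptimality of every dissipative finite network (Theorem 2), and the closed-form optimum (Theorem 3).

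## 2. Mathematical model of the damper network

The four-degree-of-freedom matrix model of [1] is adopted, with the azimuth-dependent stiffness replaced by its mean. In either direction, $x$ denotes the blade displacement at the damper and $z$ the stroke. After scaling the modal mass at the damper and the natural frequency to one, the equations of motion are

$$Qx+mz=w,\qquad m(x+z)+f=0, \tag{1}$$

$$P=s^2+cs+1,\qquad m=\mu(s^2-\nu^2),\qquad Q=P+m,$$

where $w$ is the load, $f$ is the connection force, and $c>0$ is twice the blade damping ratio. The mass ratio $\mu$ is that of [1] multiplied by the squared mode shape at the damper. The parameter $\nu$ is the scaled rotor speed in the edgewise direction and zero in the flapwise direction. It is assumed that

$$(1+2\mu)\nu^2<1, \tag{2}$$

which means that the blade with the damper locked has a natural frequency above the rotor speed. For the blade of [1], $\nu\approx0.2$.

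In physical units the connection is $\mathbf f=s\mathbf Y(s)\mathbf z$, where $\mathbf Y$ is any real rational positive-real (PR) $2\times2$ matrix. It is called *admissible* if no receptance of the assembled system has a pole in $\operatorname{Re}s\ge0$. Every scalar rational PR function can be built from finitely many springs, dashpots and inerters [11, 12].

For a scalar connection $K=sY$, the transfer functions from $w$ to $x$ and $z$ are

$$H=\frac{m+K}{Pm+QK},\qquad G=\frac{-m}{Pm+QK}. \tag{3}$$

The matrix model of [1] is the *parallel layout* $K=b_ds^2+c_ds+k_d$.

Throughout, $F^*(s)=F(-s)$, $\langle F\rangle=\frac1{2\pi}\int_{\mathbb R}F(i\omega)\,d\omega$ and $\|F\|^2=\langle|F|^2\rangle$.

## 3. Aerodynamic loading

The fluctuating edgewise and flapwise loads are modelled as independent white noises, each scaled to unit intensity. This is the usual idealization of turbulence near a resonance. Mean and periodic loads are excluded from the objective.

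Let $X$ and $Z$ be the variances of $x$ and $z$ in one direction, and let $H$ and $G$ be the responses to the load in that direction. Then $X\ge\|H\|^2$ and $Z\ge\|G\|^2$, with equality when $\mathbf Y$ is diagonal. The objective is the infimum $X_{\rm opt}(\bar Z)$ of $X$ over admissible connections with $Z\le\bar Z$, where $\bar Z>0$.

## 4. Damper network optimization

### 4.1. Achievable responses

Let $\mathcal A$ be the affine space of functions $H$ with the following properties:

- $H$ is real on the positive axis, analytic in $\operatorname{Re}s>0$, and continuous up to the imaginary axis.
- $H$ is analytic at $0$ and $\infty$, with $H=h/s^2+O(s^{-3})$ at $\infty$.
- $H-1/Q$ vanishes to second order at $s=\nu$.

For $H\in\mathcal A$, define

$$G=\frac{1-QH}{m},\qquad g=\mu G(\nu),\qquad S=1-2csH,$$

$$a(\omega)=\operatorname{Re}(sH)-c|sH|^2=\frac{1-|S|^2}{4c}\qquad(s=i\omega). \tag{4}$$

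Here $a$ is the spectral density of the power supplied by the load, less that dissipated in the loaded blade mode. At infinity, $a=O(\omega^{-2})$. If $\nu>0$, then $g=0$ automatically. If $\nu=0$, then $a=O(\omega^4)$ at zero, because $a=-\operatorname{Re}(smG/Q^*)-c|smG/Q|^2$.

Since $a$ is concave in $H$, the set $\mathcal C=\{H\in\mathcal A:a\ge0\}$ is convex.

**Lemma 1.** *Every admissible connection gives, in each direction, $H\in\mathcal C$ with $h\le1$ and $g=0$.*

*Proof.* The first equation in (1) gives $QH+mG=1$, and the power balance gives $a\ge0$.

The $x$-column of the dynamic stiffness matrix has only the entries $Q$ and $m$. Multiplying it by the inverse matrix gives $QG+mT=0$, where $T$ is the direct receptance of $z$. As $T$ is stable, $G(\nu)=0$.

For large real $s$, $H(s)$ equals the dynamic stiffness quadratic form evaluated on the response to a unit load. This form is a sum of nonnegative terms, one of which is $PH^2$. Hence $0\le H\le1/P$, so $H=O(s^{-2})$ and $h\le1$. ∎

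**Lemma 2.** *If $H\in\mathcal C$, $h\le1$ and $g\le0$, then $(H,G)$ is the limit in norm of responses of admissible scalar connections.*

*Proof.* Take the reference $K^\circ=s^2+s+k$ with large $k$ if $\nu>0$, and $K^\circ=s^2(s+2)/(s+1)$ if $\nu=0$. The responses (3) are stable. In the first case the mass, damping and stiffness matrices are positive definite, and in the second the Hurwitz test for a cubic applies. Moreover,

$$h^\circ=\frac{1+\mu}{1+2\mu}<1,\qquad a^\circ=\omega^2|G^\circ|^2\operatorname{Re}Y^\circ\ge\frac{C\omega^4}{(1+\omega^2)^3} \tag{5}$$

for some $C>0$, and $g^\circ<0$ if $\nu=0$. After mixing $H$ with a small fraction of $H^\circ$, it may be assumed that $H$ satisfies inequalities of the same form.

Subtract a stable rational Hermite interpolant from $H$, so that the remainder is $s^3(s-\nu)^2(s+1)^{-8}r(s)$, with $r$ analytic in the half-plane and continuous on its closure, including $\infty$. Approximate $r$ uniformly by real polynomials in $(1-s)/(1+s)$. An error $\tau$ in $r$ preserves $h$ and $g$, and changes $a$ by $O(\tau)\,\omega^4/(1+\omega^2)^3$. Thus $H$ may be taken rational, with $a>0$ for $\omega\ne0$.

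Put $D=1/H-P$. The function $1/(sH)$ is PR, with real part at least $c$ on the imaginary axis and residue $1/h>1$ at infinity. Therefore $D=sF+D(0)$, where $F$ is PR with a pole at infinity. By (3), the required connection is $1/Y=s/D-s/m$.

*Case $\nu>0$.* A PR function satisfies $|\arg F|\le|\arg s|$. Hence $\operatorname{Im}(sF)$ is nonnegative in the open first quadrant, and it is positive there by the minimum principle. It follows that $sF$ increases along the positive axis, so $\nu$ is the only zero of $D$ in $\operatorname{Re}s>0$. There is none on the imaginary axis, since $D(0)=-\nu F(\nu)<0$ and $a>0$.

Because $D-m$ has a double zero at $\nu$, the poles of $s/D$ and $s/m$ at $\nu$ cancel. Thus $1/Y$ is stable and proper, with nonnegative real part on the axis, and so it is PR. The receptances $H$, $G$ and $T=-QG/m$ are stable.

*Case $\nu=0$.* Here $D/s$ is PR and $D=(\mu+g)s^2+O(s^3)$ with $g<0$. The residue of $s/D$ at zero exceeds $1/\mu$, so $1/Y$ is PR. However, $T$ still has a pole at zero: $T=\beta/s^2+O(1/|s|)$ on the closed half-plane, with $\beta=-g/\mu^2>0$.

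Add a soft parallel element $\kappa=\tau s+\tau^2$. Then

$$1+\kappa T=\frac{s^2+\beta\tau s+\beta\tau^2}{s^2}+O\!\left(\tau+\frac{\tau^2}{|s|}\right).$$

For small $\tau$, its modulus is at least a constant times $1+\tau^2/|s|^2$. The new receptances are $G_\tau=G/(1+\kappa T)$, $T/(1+\kappa T)$ and $H-\kappa GG_\tau$. They are stable, and the responses converge by dominated convergence as $\tau\to0$. ∎

### 4.2. Optimization under a stroke limit

Let $\lambda>0$, $u=1/(\omega^2+\nu^2)$ and $p=p_0+p_1u+p_2u^2$. It is required that $p_0>0$, and also that $p_2>0$ if $\nu=0$. Write $p_\pm=\max(\pm p,0)$, and set

$$W_0=1+\lambda|Q/m|^2,\qquad W=W_0+2c\omega^2p_+,$$

$$\Theta(s)=\exp\left[\frac1{2\pi}\int_{\mathbb R}\frac{s\,\log(W/u^2)}{s^2+\omega^2}\,d\omega\right]. \tag{6}$$

The function $W/u^2$ is positive and locally Lipschitz, and it coincides with a polynomial near $0$ and near $\infty$. By standard properties of outer functions [13], $\Theta$ is continuous and zero-free on the closed half-plane, with $|\Theta|^2=W/u^2$ on the axis. It is analytic at $0$, and $\Theta/s^3$ is analytic at $\infty$ with value $\sqrt{2cp_0}$.

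Let $n$ be the real cubic with leading coefficient $\sqrt{2cp_0}$ that interpolates $\Theta Q^*/Q$ at $0,\nu,\nu$, counted with multiplicity. Define

$$S_p=\frac n\Theta,\qquad H_p=\frac{1-S_p}{2cs},$$

$$\Phi(\lambda,p)=\frac1{2c(1-\mu\nu^2)}-\frac{\mu p_0}{1+\mu}-\left\|\frac{n-\Theta Q^*/Q}{2cs(s-\nu)^2}\right\|^2. \tag{7}$$

Since $Q^*/Q=1-2cs/Q$, the function $H_p$ belongs to $\mathcal A$.

**Theorem 1.** *In each direction,*

$$\boxed{X_{\rm opt}(\bar Z)=\sup_{\lambda,\,p}\,\big[\Phi(\lambda,p)-\lambda\bar Z\big].} \tag{8}$$

*The edgewise and flapwise optima are approached simultaneously by uncoupled finite networks. Every admissible connection with $Z\le\bar Z$ satisfies, for every $(\lambda,p)$,*

$$X\ge\Phi(\lambda,p)-\lambda\bar Z+\langle W|H-H_p|^2\rangle. \tag{9}$$

*The supremum is unchanged when restricted to those $p$ for which $H_p$ has the dissipation spectrum*

$$a(\omega)=\frac{\omega^2p_-}{2W_0}. \tag{10}$$

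The proof is based on the Lagrangian

$$\mathcal L_p(H)=\|H\|^2+\lambda\|G\|^2-2\langle p_+a\rangle+p_0(h-1)+p_2g.$$

**Lemma 3.** *For all $H\in\mathcal A$, $\mathcal L_p(H)=\Phi(\lambda,p)+\langle W|H-H_p|^2\rangle$.*

*Proof.* Put $E=H-H_p$, and let $\Delta$ denote the increment from $H_p$ to $H$. Then

$$\Delta G=-QE/m,\qquad \Delta a=\operatorname{Re}(sES_p^*)-c|sE|^2. \tag{11}$$

Consequently,

$$\mathcal L_p(H)-\mathcal L_p(H_p)=\langle W|E|^2\rangle+2\langle\operatorname{Re}(E\Gamma)\rangle+p_0\Delta h+p_2\Delta g,$$

where $\Gamma=H_p^*-\lambda(Q/m)G_p^*-p_+sS_p^*$. Substituting $G_p=(QS_p-Q^*)/(2csm)$ gives

$$\Gamma=\frac{WS_p^*-1-\lambda Q^2/m^2}{2cs}=\frac{\Theta n^*-(s^2-\nu^2)^2-\lambda Q^2/\mu^2}{2cs(s^2-\nu^2)^2}.$$

Thus $E\Gamma$ is analytic in $\operatorname{Re}s>0$, because the double zero of $E$ cancels the pole at $\nu$. At infinity, $E\Gamma=-p_0\Delta h/s+O(s^{-2})$.

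If $\nu>0$, the last numerator vanishes at zero, since $n(0)=\Theta(0)$. Hence $E\Gamma$ is regular there.

If $\nu=0$, write $\Theta n^*=\Theta\Theta^*S_p^*$ and use

$$\Theta\Theta^*=\lambda QQ^*/\mu^2-2cp_2s^2+O(s^4),\qquad S_p^*=Q/Q^*+O(s^3).$$

These give $\Gamma=-p_2/s^3+O(s^{-2})$. As $E=-\Delta g\,s^2+O(s^3)$, the product $E\Gamma$ has a simple pole at zero with residue $p_2\Delta g$.

In both cases, Cauchy's theorem gives $2\langle\operatorname{Re}(E\Gamma)\rangle=-p_0\Delta h-p_2\Delta g$. The linear terms therefore cancel. Finally, take $H=1/Q$, for which $G=0$, $a=0$ and $h=1/(1+\mu)$. This identifies $\mathcal L_p(H_p)$ with (7). ∎

*Proof of Theorem 1.* Lemmas 1 and 3 give (9). It remains to show that this bound is sharp. Fix $\lambda$ and $p_0$, and also $p_2$ if $\nu=0$. The remaining coefficients of $p$ are called free.

*Step 1: variation of $\Phi$.* Let $p'$ differ from $p$ only in free coefficients, so that $|p'_+-p_+|\le C|p'-p|\,u$. Here $|p'-p|$ is the norm of the coefficient vector. Let $a_p$ be the dissipation of $H_p$. By Lemma 3 and (11),

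$$\mathcal L_{p'}(H_p+E)=\Phi(\lambda,p)-2\langle(p'_+-p_+)a_p\rangle+\langle W'|E|^2\rangle-2\langle(p'_+-p_+)\operatorname{Re}(sES_p^*)\rangle.$$

Completing the square pointwise shows that the sum of the last two terms is at least $-\langle(p'_+-p_+)^2\omega^2|S_p|^2/W_0\rangle$. It is zero at $E=0$. Since $S_p$ is bounded and $\langle u^2\omega^2/W_0\rangle<\infty$, minimizing over $E$ gives

$$\Phi(\lambda,p')=\Phi(\lambda,p)-2\langle(p'_+-p_+)a_p\rangle+O(|p'-p|^2). \tag{12}$$

In particular, $\Phi$ is continuous in the free coefficients.

*Step 2: existence of a maximum.* Let the free coefficients tend to infinity. Along a subsequence, $p/|p|\to\hat p=u(\hat p_1+\hat p_2u)\ne0$. If $\hat p>0$ at some frequency, then $\Phi\le\mathcal L_p(H^\circ)\to-\infty$ by (5).

Otherwise $\hat p<0$ for all $0<\omega<\infty$, so $p_+$ eventually vanishes on each compact subset of that range. Consider

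$$H_k=H^\circ+\frac1k\Big(\frac{s-\nu}{s+\nu}\Big)^2\chi(s/k),\qquad \chi(s)=-\frac{s^6(s+10+c)}{(s+1)^9}.$$

This function belongs to $\mathcal A$ and has $h=h^\circ-k$ and $g=g^\circ$. The norms of $H_k$ and $G_k$ remain bounded as $k\to\infty$. Its dissipation is $a^\circ+O(\omega^7)$ near zero, and $\omega^2a\to k^2+O(k)$ at infinity.

For large fixed $k$, the dissipation is therefore nonnegative outside a compact subset of $0<\omega<\infty$. Hence $\limsup\Phi\le\limsup\mathcal L_p(H_k)\le C-p_0k$, with $C$ independent of $k$. So $\Phi\to-\infty$ in this case as well, and a maximum exists.

*Step 3: passivity at the maximum.* Since $n(0)=\Theta(0)$, there is a quadratic $\tilde p(u)$ such that $|n|^2u^2=W_0+2c\omega^2\tilde p$. By (4),

$$a_p=\frac{\omega^2(p_+-\tilde p)}{2W}.$$

The leading coefficient of $n$ gives $\tilde p_0=p_0$. If $\nu=0$, then $a_p=O(\omega^4)$ gives $\tilde p_2=p_2$. Thus $\tilde p-p$ is a free direction. By (12) and dominated convergence, the derivative of $\Phi$ in this direction is

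$$\big\langle\mathbf 1_{\{p>0\}}\,\omega^2(\tilde p-p)^2/W\big\rangle.$$

The set $\{p>0\}$ contains all high frequencies, so $\tilde p=p$ at a maximum. This proves (10). Hence $H_p\in\mathcal C$ and $p_+a_p=0$, and Lemma 3 yields

$$\max_{\text{free coefficients}}\Phi=\min_{H\in\mathcal C}\big[\|H\|^2+\lambda\|G\|^2+p_0(h-1)+p_2g\big]. \tag{13}$$

*Step 4: duality.* Consider minimizing $\|H\|^2$ over $\mathcal C$ subject to $\|G\|^2\le\bar Z$ and $h\le1$, and also to $g\le0$ if $\nu=0$. For small $\tau>0$, the point $\tau H^\circ+(1-\tau)/Q$ satisfies these constraints strictly. Lemmas 1 and 2, together with mixing with this point, show that the infimum is $X_{\rm opt}(\bar Z)$.

A convex problem with finitely many inequality constraints and a strictly feasible point has the same value as its Lagrange dual [14, §8.6]. For positive multipliers, the dual function is (13) minus $\lambda\bar Z$. It is concave and finite there, so excluding zero multipliers does not change its supremum. This proves (8). The approximating networks are scalar, so the two directions can be optimized simultaneously. ∎

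**Theorem 2.** *For every admissible scalar connection with $a\not\equiv0$, another finite admissible network has strictly smaller $X$ and strictly smaller $Z$. This includes every stable tuning of the parallel layout with $c_d>0$.*

*Proof.* The function $a$ is rational. Choose a stable real rational $\vartheta$ with no zeros in $\operatorname{Re}s>0$, which vanishes to high order at $0$, at $\infty$, and at each $i\omega$ with $a(\omega)=0$. For any stable proper real rational $r$, put $E=(s-\nu)^2\vartheta r$. Then $|\omega E|\le Ca$, so $H+\tau E\in\mathcal C$ for small $|\tau|$, with $h$ and $g$ unchanged.

Let $B=(s-\nu)/(s+\nu)$. The increments $\Delta G=-BQ\vartheta r/\mu$ are dense in $B\mathcal H_2$, where $\mathcal H_2$ is the real Hardy space, because $Q\vartheta$ is outer [13].

By Lemma 2, it suffices to find an $E$ that decreases both norms to first order. Suppose that there is none. Then a nontrivial nonnegative combination of the two first variations vanishes. It cannot involve the stroke alone, since that would force $G=0$ and $a\equiv0$. Hence, for some $\lambda\ge0$,

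$$\lambda G-\frac{mH}{Q^*}=\frac{(m^2+\lambda QQ^*)G-m}{QQ^*}\ \perp\ B\mathcal H_2. \tag{14}$$

If $\lambda=\nu=0$, this says that $H$ has no poles, which is impossible. Otherwise write $m^2+\lambda QQ^*=dd^*$, with $d$ a Hurwitz quadratic. Multiplying (14) by $Q^*/(Bd^*)$ shows that

$$\frac{dG}{BQ}-\frac{\mu(s+\nu)^2}{Qd^*}$$

has no poles in the left half-plane. Its first term is stable, and both terms are $O(s^{-2})$. Cauchy's theorem therefore gives $\langle(s+\nu)^2/(Qd^*)\rangle=0$.

Let the monic forms of $Q$ and $d$ be $s^2+\alpha_js+\beta_j$, $j=1,2$. By partial fractions, the last integral is a nonzero multiple of

$$\frac{\alpha_1(\beta_2-\nu^2)+\alpha_2(\beta_1-\nu^2)+2\nu(\beta_1-\beta_2)}{(\beta_1-\beta_2)^2+(\alpha_1+\alpha_2)(\alpha_1\beta_2+\alpha_2\beta_1)}.$$

Condition (2) gives $\beta_1>\nu^2$. Also $\nu^2\le\beta_2\le\beta_1$, since $\beta_2^2$ is a weighted mean of $\nu^4$ and $\beta_1^2$. The displayed quantity is therefore positive, which is a contradiction. ∎

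### 4.3. Optimization without a stroke limit

The case $\nu=0$ covers flapwise motion at any rotor speed and edgewise motion at standstill. For $0<\theta<\pi$, let

$$\psi=\sin\theta-\theta\cos\theta,\qquad \eta=\frac{\sin^3\theta}{3\psi}.$$

**Theorem 3.** *Let $\nu=0$, and let $\theta$ solve*

$$\frac{3\mu}{c^2}=1+\frac{\pi^2(\eta-\cos^2\theta)}{\psi^2}. \tag{15}$$

*A solution exists for all $\mu,c>0$. The infimum of the variance over all admissible connections is*

$$\boxed{X_{\rm opt}=\frac{1-\eta}{2c}},\qquad\text{and}\qquad\lim_{c\to0}X_{\rm opt}=\frac{3\pi}{5\sqrt{5\mu}}. \tag{16}$$

*Proof.* The right side of (15) tends to $\infty$ as $\theta\to0$ and to $0$ as $\theta\to\pi$, which gives existence. Put

$$R=\pi c/\psi,\qquad e=R\cos\theta,\qquad L=R\sin\theta,$$

and let $\sigma=s+1/s$, so that $\sigma=i\delta$ with $\delta=\omega-1/\omega$ on the axis. With $\ell(\delta)=\frac12\log\frac{R^2}{\delta^2+e^2}$, define

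$$n=\frac{s^2(\sigma+e)}R,\qquad \Theta=\frac{s^2(\sigma+|e|)}R\exp\left[\frac1\pi\int_{-L}^{L}\frac{\sigma\,\ell(\delta)}{\sigma^2+\delta^2}\,d\delta\right].$$

Then $n$ is a cubic and $|\Theta|^2=W/u^2$, with $\lambda=0$ and $p=[1-(2+L^2)u+u^2]/(2cR^2)$. The function $S_p=n/\Theta$ has dissipation

$$a=\frac{(L^2-\delta^2)_+}{4cR^2}. \tag{17}$$

For large $\sigma$, $-\log S_p=A_1/\sigma-A_3/\sigma^3+O(\sigma^{-5})$. Integration by parts gives, for either sign of $e$,

$$A_1=\frac1\pi\int_{-L}^L\ell\,d\delta+|e|-e=\frac2\pi(L-e\theta)=2c,$$

$$A_3=\frac1\pi\int_{-L}^L\delta^2\ell\,d\delta-\frac{|e|^3-e^3}3=\frac{2L^3}{9\pi}-\frac{2ce^2}3=2c\mu-\frac{2c^3}3,$$

where the last equality is (15). These are also the first coefficients of $2\operatorname{artanh}[c/(\sigma+\mu/\sigma)]$. Hence

$$\frac1{sH_p}=\sigma+c+\frac\mu\sigma+O(\sigma^{-3}).$$

Letting $s\to\infty$ and $s\to0$ shows that $H_p\in\mathcal C$, $h=1$ and $g=0$.

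The proof of Lemma 3 uses only the modulus of $\Theta$, its analyticity and expansions, and $H_p\in\mathcal A$. It therefore applies here as well. Since $p_+a=0$, every admissible connection has $X\ge\|H_p\|^2$. Lemma 2 shows that this bound is sharp.

For a real function $F$ of $\sigma$, the substitution $\omega\to1/\omega$ gives

$$\|F/s\|^2=\|F\|^2=\frac1{2\pi}\int_{\mathbb R}|F(i\delta)|^2\,d\delta. \tag{18}$$

Apply this to $F=sH_p$. Integrating (4) over $\delta$ and using (17),

$$c\|H_p\|^2=\frac12-\frac{L^3}{6\pi cR^2}=\frac{1-\eta}2.$$

Finally, $c\to0$ forces $\theta\to0$. Then $1-\eta\sim2\theta^2/5$, and (15) gives $\theta^2\sim3\pi c/\sqrt{5\mu}$. This yields the limit. ∎

## 5. Fatigue damage estimation

The bending stress in one direction is taken proportional to $x$, and the S–N exponent is 10, as in [1]. With $V=\|sH\|^2$, the narrow-band estimate of the damage rate is

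$$D_{\rm nb}\propto V^{1/2}X^{9/2}. \tag{19}$$

For a stationary Gaussian stress, this estimate bounds the expected rain-flow damage rate from above [15].

## 6. Results and Discussions

### 6.1. Response mitigation

The uncontrolled variance is $1/(2c)$. Thus $\eta$ in Theorem 3 is the largest fraction of the variance that a passive linear connection can remove. Table 1 lists representative values.

*Table 1. Limits of response reduction from (15) and (16).*

| $\theta$ | $\mu/c^2$ | Variance reduction | RMS reduction |
|---|---|---|---|
| $2\pi/3$ | 0.210 | 11.3% | 5.8% |
| $\pi/2$ | 1.43 | 33.3% | 18.4% |
| $\pi/3$ | 11.1 | 63.2% | 39.4% |
| $\pi/4$ | 39.9 | 77.7% | 52.7% |

The remaining comparisons are exact for $c=\nu=0$. By continuity, the limit $0.8430/\sqrt\mu$ in (16) is a lower bound in this case. Let $\varepsilon=\mu/(1+\mu)$ and $N=1+b_d/\mu$.

**Parallel layout.** The standard fourth-order variance integrals applied to (3) give $Z=1/(2c_d)$ and

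$$X=\frac{1+\mu}{4\mu^2Z}+\left[\varepsilon\Big(N-\frac\varepsilon4\Big)+\Big(\frac{k_d}{\varepsilon}-N+\frac\varepsilon2\Big)^2\right]Z, \tag{20}$$

$$V=\frac1{2c_d\mu^2}\left[\frac{\mu^2N^3}{N(1+\mu)-\mu}+c_d^2-2\mu Nk_d+(1+\mu)k_d^2\right].$$

Minimizing each over $k_d$ and $c_d$ shows that every tuning satisfies

$$X\ge\sqrt{\frac{N-\varepsilon/4}{\mu}},\qquad V\ge\frac{\sqrt{N/\mu}}{1+\mu}. \tag{21}$$

By (20), a parallel inerter raises the best response at every stroke. This is consistent with the unconstrained findings of [8].

**Six-element network.** Connect a spring of stiffness $\mu$ in series with

$$K_1=\frac34\left[s^2+1+\frac{3\mu s^2}{s^2+\gamma s+1}\right],\qquad\gamma=\sqrt{\frac{72\mu}{13}}. \tag{22}$$

The element $K_1$ has three parallel branches: an inerter, a spring, and a series spring–dashpot–inerter. Substitution in (3) gives

$$sH=\frac{\sigma^3+\gamma\sigma^2+\frac{13}3\mu\sigma+\frac43\mu\gamma}{\sigma^4+\gamma\sigma^3+\frac{16}3\mu\sigma^2+\frac73\mu\gamma\sigma+3\mu^2}.$$

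By (18) and the fourth-order variance integral,

$$X=V=\frac1\gamma+\frac{13\gamma}{72\mu}=\sqrt{\frac{13}{18\mu}}\approx\frac{0.8498}{\sqrt\mu}. \tag{23}$$

For every mass ratio, this is within 0.9% of the bound for all passive linear networks. For $\mu\le0.06$, it is at least 14% below the variance of any tuning of the parallel layout. For the edgewise inertance-to-mass ratio $5/6$ used in [1], so that $N=11/6$, it is at least 36% below. The stroke is left free in these comparisons; Theorems 1 and 2 cover a limited stroke.

**Nonlinear connections.** The first term of (20) cannot be removed by any connection, as the following covariance argument from linear-quadratic control shows.

**Proposition 1.** *Let $c=\nu=0$. Any nonlinear or active connection with a stationary, non-anticipating response of finite second moments satisfies $X>(1+\mu)/(4\mu^2Z)$.*

*Proof.* Put $y=x+\varepsilon z$ and $v=\dot y$. The first equation in (1) reads $(1+\mu)\dot v=w-x$. Stationarity of $y^2$, $v^2$ and $yv$ gives

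$$\mathbb E[yv]=0,\qquad\mathbb E[vz]=-\frac1{2\mu},\qquad U:=(1+\mu)\mathbb E[v^2]=X+\varepsilon\rho,$$

where $\rho=\mathbb E[xz]$. Let $j=(1+\mu)/(4\mu^2)$. The Cauchy–Schwarz inequality gives $UZ\ge j$. Nonnegativity of the Gram determinant of $(y,z,v)$ gives $U(XZ-\rho^2)\ge j(U+\varepsilon\rho+\varepsilon^2Z)$. Therefore

$$U(XZ-j)\ge j\left(\rho^2/Z+\varepsilon\rho+\varepsilon^2Z\right)>0.\qquad∎$$

When the stroke is very small, the first term dominates (20), and no device can gain much. This supports the attribution in [1] of the weak flapwise performance to lack of space.

### 6.2. Fatigue damage mitigation

For $c=\nu=0$, equations (19), (21) and (23) give, for every tuning of the parallel layout,

$$\frac{D_{\rm nb}(\text{six-element})}{D_{\rm nb}(\text{parallel})}\le\Big(\frac{13}{18}\Big)^{5/2}\frac{(1+\mu)^{1/2}}{N^{1/4}(N-\varepsilon/4)^{9/4}}.$$

For $\mu\le0.06$, this ratio is below 0.48 for every inertance and below 0.11 for $N=11/6$.

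These figures compare narrow-band estimates of the random response. They are not directly comparable with the simulated 35% of [1], which includes periodic loads and a turbulent wind field.

## 7. Conclusions

The optimal passive linear connection of a damper mass to a blade has been determined under white-noise loading. The following conclusions can be drawn:

1. For a damped rotating blade with an RMS stroke limit, the least variance is given exactly by (8). Under independent loads, coupling the edgewise and flapwise directions does not lower it.
2. No dissipative finite network is optimal in a given direction. In particular, the linear model of the 2d-NTMDI can always be improved in both response and stroke.
3. Without rotation and stroke limit, the optimum is given by (15) and (16). It dissipates only within a finite frequency band, according to (17).
4. For negligible blade damping, no rotation and a free stroke, the network (22) is within 0.9% of the optimum. For $\mu\le0.06$, it more than halves the narrow-band damage estimate of the best parallel layout.
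5. The optimality results concern linear connections. For the geometrically nonlinear springs of [1], only Proposition 1 is claimed. Coloured turbulence, peak stroke and parasitic losses remain to be assessed.
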